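\documentclass[twocolumn,amsmath,amssymb,10pt]{revtex4-2}
\usepackage{bm}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{result}{Result}

\begin{document}
\title{Covariant action at a distance almost always acts in the absolute past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measurement on one photon of an entangled pair appears, in some inertial frames, to act on the other photon at an earlier time. Does such an action also reach the absolute past, the interior of the past light cone, and how often? The question is answered for hidden-variable theories that are Lorentz covariant only in distribution, and in which the hidden statistics of an experiment are unchanged by the presence of other experiments. With $2N-1$ copies of a Bell experiment having $m$ settings per side, a setting acts on an outcome in its own past light cone with probability at least $q-2m/N$, where $q$ is the nonlocal content of the correlations. The limiting value $q$ is optimal, and it approaches one for maximally entangled photons. The hidden variables of different copies may be correlated arbitrarily. For an infinite but locally finite array of copies, covariance alone gives the same bound. The subgroups of the Lorentz group that a theory can retain without acting in the past are classified, and a sharp velocity-dependent bound is obtained on the action of a later measurement on an earlier one.
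\end{abstract}
\maketitle

\section{Introduction}
The argument of Einstein, Podolsky and Rosen rests on the premise that a measurement cannot disturb a distant system \cite{epr}. Bell proved that no hidden-variable theory with this property reproduces the correlations of entangled particles \cite{bell}, and loophole-free experiments confirm these correlations \cite{hensen,giustina,shalm}. If outcomes are determined by hidden variables and freely chosen settings, then the setting on one side must sometimes affect the outcome on the other side. This dependence is the action at a distance considered here. It cannot be limited to a finite speed without permitting superluminal signals \cite{bancal}.

Spacelike separated events have no invariant time order, which makes it difficult to say when a distant quantum state collapses \cite{hk,aa}. Singh argued from the relativity of simultaneity that measuring one photon of a polarization singlet fixes the state of the other photon at earlier times in the frame of the detector, reaching back at most to the emission of the pair \cite{singh}. The events reached in this way are still spacelike to the measurement, so they are earlier only in some frames. A stronger question therefore remains. Must the action also reach events that are earlier in every frame, and in what fraction of the runs?

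Known theorems exclude Lorentz-invariant elements of reality \cite{hardy}, and they exclude deterministic \cite{ck,gisin} and probabilistic \cite{rutzinger} causal models that respect the time order of every frame. They leave room for an action that is backward in some frames, whose direction is random and whose distribution is invariant. The closest earlier work is that of Percival \cite{percival1,percival2}. He relayed an outcome of one Bell experiment to a setting of a second, moving experiment, and obtained an action in the absolute past with nonzero probability when the two sets of hidden variables are independent. To cover correlated variables, he placed many experiments on one line and argued that their hidden signals must be mutually exclusive (Sec.~5 of Ref.~\cite{percival1}). That step fails, since on a line only oppositely directed signals conflict. A counterexample is given in Sec.~\ref{sec:sym}. His argument also leaves out theories that extract a foliation covariantly from the global wavefunction \cite{durr,struyve}.

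This paper keeps Percival's relay and his idea of counting exclusive events, and applies them to new arrangements in two space dimensions. Section~\ref{sec:past} shows that the probability of acting at a distance without acting in the absolute past can be made arbitrarily small, whatever the correlations between the hidden variables. Section~\ref{sec:global} extends this conclusion to theories in which the action is organized by the global state. Section~\ref{sec:sym} determines exactly which Lorentz symmetries a theory can keep if it avoids action in the past, and how strongly it must break the others.

\section{Bell experiments and hidden variables in different inertial frames}
Units with $c=1$ and the metric signature $(+,-,-,-)$ are used. All Lorentz and Poincar\'e transformations are proper and orthochronous. The relation $X\prec Y$ means that $Y-X$ is future timelike.

Consider a Bell experiment $E$ that occupies a bounded region of spacetime and contains a source and two spacelike separated measurement events $A$ and $B$. A setting $x\in\{1,\dots,m\}$ is chosen at $A$ and an outcome $a$ is obtained there. The setting and outcome at $B$ are $y\in\{1,\dots,m\}$ and $b$. The outcomes take finitely many values, with a no-signalling quantum distribution $P(a,b|x,y)$. The nonlocal content \cite{epr2} is the smallest $q$ for which
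\begin{equation}\label{eq:q}
P=(1-q)P_L+qP',
\end{equation}
where $P_L$ is a mixture of local assignments $a(x),b(y)$ and $P'$ is any conditional distribution. It is positive exactly when $P$ violates a Bell inequality. In that case $P'$ is also no-signalling.

For the photon singlet $(|\hat z\rangle|\hat y\rangle-|\hat y\rangle|\hat z\rangle)/\sqrt2$ of Ref.~\cite{singh}, $q$ can be brought close to one by the chained inequality \cite{bc,bkp}. Set the polarizers at angles $(2x-2)\phi$ and $(2y-1)\phi$, with $\phi=\pi/4m$, and label the outcomes so that parallel polarizers give $a=b$. Consider the $2m$ events
\[
a\ne b\ \text{at}\ (x,x),\quad a\ne b\ \text{at}\ (x+1,x),\quad a=b\ \text{at}\ (1,m).
\]
Each has quantum probability $\sin^2\phi$, whereas every local assignment produces at least one of them. Therefore,
\begin{equation}\label{eq:chain}
1-q\le 2m\sin^2\frac{\pi}{4m}\le\frac{\pi^2}{8m}.
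\end{equation}

A \emph{copy} of $E$ is the image $gE$ of the whole apparatus, including its source and quantum state, under a Poincar\'e transformation $g$. An \emph{array} is a finite or countable set of copies $E_i$ whose measurement events $A_i,B_i$ are all distinct. A hidden-variable theory assigns to an array a random variable $\lambda$, independent of the settings, and gives every outcome as a measurable function of $\lambda$ and of all the settings in the array. As in Ref.~\cite{percival2}, these functions are the same whether a setting is chosen freely or computed from an outcome in its past light cone. Probabilities are evaluated with independent, uniformly distributed settings, and each copy must reproduce $P$. A theory is assumed to be defined at least on all finite arrays. A stochastic collapse theory is included if it has a rule, possibly random, that decides which measurement triggers the collapse. Its random numbers are then part of $\lambda$.

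The outcomes of one copy may depend on the settings of another. Such dependence will be called \emph{cross-talk}. Put $\kappa=m$ in general, and $\kappa=1$ for a theory without cross-talk. The copies may share hidden variables in either case.

Let $J$ be a finite set of copies in an array. Fixing $\lambda$ and the settings outside $J$ leaves a map $F_J$ from the settings in $J$ to the outcomes in $J$. This \emph{response table} takes finitely many values and is independent of the settings in $J$. Two conditions on its distribution will be used.

(C) \emph{Covariance.} For every Poincar\'e transformation $g$, the table $F_J$ of an array $\mathcal A$ has the same distribution as the table $F_{gJ}$ of the array $g\mathcal A$.

(I) \emph{Isolation.} The distribution of $F_J$ is the same in every array that contains $J$.

Together they are a statistical form of the relativity principle for subsystems \cite{struyve}. They do not require the tables of different copies to be independent. They allow the direction of the action to be set by the rest frame of the source, by the frames of the detectors, or by a random structure common to all copies.

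Let $D_i^A$ be the event that, in the table $F_{\{i\}}$, the outcome $b_i$ varies with $x_i$ for some $y_i$. Define $D_i^B$ with the two sides exchanged. The copy \emph{acts at a distance} if $D_i=D_i^A\cup D_i^B$ occurs. Outside $D_i$ the table is a local assignment, so Eq.~\eqref{eq:q} gives
\begin{equation}\label{eq:D}
\Pr(D_i^A)+\Pr(D_i^B)\ge\Pr(D_i)\ge q .
\end{equation}

Finally, $A_i$ \emph{acts in the past} at $B_j$ if $B_j\prec A_i$ and, for some $y_i$ and $y_j$, the table $F_{\{i,j\}}$ has one of the following properties.

(a) For some fixed $x_j$, the outcome $b_j$ varies with $x_i$.

(b) $B_i\prec A_j$, the outcome $b_i$ does not depend on $x_j$, and some relay $x_j=h(b_i)$ makes $b_j$ vary with $x_i$.

The relay in (b) is an ordinary signal inside the future light cone. In both cases a free choice changes an outcome in its own past light cone. Action of $B_i$ in the past is defined with the sides exchanged. A theory is \emph{free of action in the past} if all these events have probability zero.

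\section{Nonlocal action in the absolute past}\label{sec:past}
Call two copies \emph{crossed} if $B_i\prec A_j$ and $B_j\prec A_i$, as in Fig.~\ref{fig}(a). Let $d_i$ be the event that $b_i$ varies with $x_i$ while all other settings, including $y_i$, keep their actual values. In a theory without cross-talk, put $d_i=D_i^A$ instead.

Suppose that $d_i$ and $d_j$ both occur for two crossed copies. Fix $y_i,y_j$ at their actual values or, without cross-talk, at values that exhibit the two dependences. If $b_j$ varies with $x_i$ for some $x_j$, or $b_i$ varies with $x_j$ for some $x_i$, then (a) holds for one of the copies. Otherwise $b_i=f_i(x_i)$ and $b_j=f_j(x_j)$, with both functions nonconstant. Choose $h$ to send two different values of $f_i$ to two settings on which $f_j$ differs. Then $b_j=f_j(h(f_i(x_i)))$ varies with $x_i$, and (b) holds. Therefore, whenever $d_i$ and $d_j$ both occur, $A_i$ acts in the past at $B_j$ or $A_j$ acts in the past at $B_i$.

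\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
\coordinate (Ai) at (1.2,0.85);
\coordinate (Bi) at (-1.2,-0.85);
\coordinate (Aj) at (-1.2,0.85);
\coordinate (Bj) at (1.2,-0.85);
\draw[->,dashed,shorten >=3pt] (Ai)--(Bi);
\draw[->,dashed,shorten >=3pt] (Aj)--(Bj);
\draw[->,thick,shorten >=3pt] (Bi)--(Aj);
\draw[dotted] (Bj)--(Ai);
\fill (Ai) circle (2pt) node[above] {$A_i$};
\fill (Aj) circle (2pt) node[above] {$A_j$};
\draw[fill=white] (Bi) circle (2pt) node[below] {$B_i$};
\draw[fill=white] (Bj) circle (2pt) node[below] {$B_j$};
\node at (0,-1.55) {(a)};
\begin{scope}[xshift=3.9cm]
\draw[gray] (0,0) circle (1.1);
\foreach \k in {0,...,4}{
\draw[dashed] ({72*\k}:1.1)--({72*\k+180}:1.1);
\fill ({72*\k}:1.1) circle (2pt);
\draw[fill=white] ({72*\k+180}:1.1) circle (2pt);}
\node at (0,-1.55) {(b)};
\end{scope}
\end{tikzpicture}
\caption{\label{fig}\emph{(a) Spacetime diagram of two crossed copies, with time upward. Two actions at a distance (dashed) and one relay (solid) carry the choice at $A_i$ to $B_j$, which lies in its past light cone. (b) Spatial view of a crown with $N=5$. Each late event $A_i$ (filled) is spacelike to its own partner $B_i$ (open) and lies in the future of every other $B_j$.}}
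\end{figure}

A set $J$ of $N$ pairwise crossed copies will be called a \emph{crown}. Let $\Pi_i^A$ be the event that $A_i$ acts in the past at $B_j$ for some $j\in J$. By the preceding paragraph, the events $d_i\setminus\Pi_i^A$ are mutually exclusive. Neither $D_i^A$ nor $\Pi_i^A$ involves the actual value of $y_i$, and when $D_i^A$ occurs at least one of the $m$ values of $y_i$ produces $d_i$. Hence $\Pr(d_i\setminus\Pi_i^A)\ge\Pr(D_i^A\setminus\Pi_i^A)/\kappa$, and
\begin{equation}\label{eq:crown}
\sum_{i\in J}\Pr(D_i^A\setminus\Pi_i^A)\le\kappa .
\end{equation}
All these events are determined by $F_J$ and the settings in $J$.

The causal order of a crown is the standard example of order theory \cite{dm}, which is known to fit in Minkowski spacetime with two space dimensions (see Ref.~\cite{meyer}). What is needed here is that $E$ belongs to two symmetric crowns, one for each direction of the action.

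Choose a frame $S$, with basis $e_0,\dots,e_3$, in which $A=\ell e_1/2$ and $B=-A$. Let $S_A$ and $S_B$ be the frames with four-velocities
\[
u_A=\gamma(e_0-ve_1),\qquad u_B=\gamma(e_0+ve_1),
\]
where $0<v<1$ and $\gamma=(1-v^2)^{-1/2}$. The event $A$ is the later one in $S_A$, and $B$ is the later one in $S_B$. Fix $N\ge3$. Let $R_A$ be the rotation by $2\pi/N$ in the $(1,2)$ plane of $S_A$, centred on the worldline with direction $u_A$ through $c_A=-\epsilon e_2$. Define $R_B$ in the same way with $u_B$ and $c_B=\epsilon e_2$. Put
\[
J_A=\{R_A^iE\}_{i=0}^{N-1},\qquad J_B=\{R_B^iE\}_{i=0}^{N-1}.
\]

For $\epsilon=0$, the events of $J_A$ have coordinates
\begin{equation}\label{eq:events}
A_i=\frac{\gamma\ell}{2}(v,\bm n_i),\qquad B_i=-A_i
\end{equation}
in $S_A$, where the $\bm n_i$ are equally spaced unit vectors in a plane [Fig.~\ref{fig}(b)]. If $\theta$ is the angle between $\bm n_i$ and $\bm n_j$, then $A_j-B_i$ has a positive time component and
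\begin{equation}\label{eq:interval}
(A_j-B_i)^2=\gamma^2\ell^2\left(v^2-\cos^2\frac\theta2\right).
\end{equation}
For $i\ne j$ the angle is at least $2\pi/N$. Given any $\tau>0$, choose $v>\cos(\pi/N)$ so close to one that the right side exceeds $\tau^2$ for all $i\ne j$. Then $J_A$ is a crown, and so is $J_B$ with the roles of $A$ and $B$ exchanged. The strict inequalities persist for small $\epsilon>0$. Section~\ref{sec:global} shows that $\epsilon$ can be chosen so that no two measurement events coincide.

Consider the array $J_A\cup J_B$. By (I), the table $F_{J_A}$ is distributed as it is in the array $J_A$ alone. That array is invariant under $R_A$, so by (C) the $N$ terms of Eq.~\eqref{eq:crown} are equal. Dropping the index for the copy $E$, and treating $J_B$ in the same way,
\begin{equation}\label{eq:each}
\Pr(D^A\setminus\Pi^A)\le\frac\kappa N,\qquad \Pr(D^B\setminus\Pi^B)\le\frac\kappa N .
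\end{equation}
Adding these inequalities and using Eq.~\eqref{eq:D} proves the main result.

\begin{result}\label{r1}
For every $N\ge3$ and $\tau>0$ there is an array of $2N-1$ copies, including $E$, in which every theory satisfying {\rm(C)} and {\rm(I)} obeys
\begin{equation}\label{eq:main}
\Pr(D\setminus\Pi)\le\frac{2\kappa}{N},\qquad \Pr(\Pi)\ge q-\frac{2\kappa}{N}.
\end{equation}
Here $D$ is the event that $E$ acts at a distance, and $\Pi$ is the event that a setting of $E$ acts on an outcome in its past light cone, more than a proper time $\tau$ earlier.
\end{result}

For the photon singlet, Eq.~\eqref{eq:chain} with $N=m^2$ gives
\begin{equation}
\Pr(\Pi)>1-\frac4m .
\end{equation}
The affected outcome belongs to another copy, and it precedes the choice by more than $\tau$ in every inertial frame. For large $\tau$ it therefore precedes the emission of the photons of $E$ in the frame of the detector. Small arrays already give a nonzero probability. For $m=4$, Eq.~\eqref{eq:chain} gives $q>0.69>2/3$, so without cross-talk five copies and any $v>1/2$ suffice for some $\tau>0$.

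The value $q$ in Eq.~\eqref{eq:main} cannot be increased. Let each copy independently use a local assignment drawn from $P_L$ with probability $1-q$. Otherwise a fair coin selects one side, whose outcome is drawn from the marginal of $P'$, and the other outcome is drawn from $P'$ conditionally. This theory satisfies (C) and (I) and has no cross-talk. Hence $\Pi$ requires $D$, and $\Pr(\Pi)\le q$ in every array.

In this example the outcome $b_j$, averaged over $\lambda$, is independent of $x_i$ for every relay. Thus $\Pi$ is a property of the hidden tables and does not imply a usable signal. It does produce the loop contradiction of Ref.~\cite{percival2}. If $b_j=f(x_i)$ with $f$ nonconstant, a second relay can choose $x_i$ outside $f^{-1}(b_j)$, and then no consistent outcome exists. Result~\ref{r1} can therefore also be read as excluding these theories, in any run in which $\Pi$ occurs, once arbitrary relays are permitted.

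\section{Action in the past without isolation of the experiments}\label{sec:global}
For finite arrays, condition (I) cannot simply be dropped. The sum of the four-velocities of all sources defines a frame covariantly, and the outcomes can be generated in the time order of that frame, with ties broken at random. Bohmian theories whose foliation is extracted from the wavefunction use the same idea \cite{durr}. This section shows that (C) alone constrains such theories too.

Let $\Gamma$ be the group generated by $R_A$ and $R_B$. The array $\Gamma E$ is invariant under both rotations. It would be unphysical if infinitely many copies accumulated in a bounded region, and the offset $\epsilon$ prevents this. Groups of this kind were discovered by Margulis \cite{margulis,ddgs}. The following direct proof uses his idea of adding displacements that all have the same sign. The $e_3$ coordinate is unaffected and will be omitted.

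For a four-velocity $p$, write $\nu(p)=p^1/p^0$ in $S$. The first step is to show that, for some $\beta>0$, every nontrivial power of $R_B$ maps the set $\{\nu\le0\}$ into $V_B=\{\nu\ge\beta\}$, and every nontrivial power of $R_A$ maps $\{\nu\ge0\}$ into $V_A=\{\nu\le-\beta\}$.

In $S_B$, the set $\{\nu\le0\}$ consists of the velocities whose first component is at most $-v$. These lie in the convex hull of an arc of the unit circle, centred on the negative first axis and of half-angle $\alpha=\arccos v<\pi/N$. After a nontrivial power of $R_B$, every point of the arc makes an angle of at least $2\pi/N-\alpha>\alpha$ with the negative first axis. The first velocity component is then at least $-\bar v$, where $\bar v=\cos(2\pi/N-\alpha)<v$. By velocity addition, the claim for $R_B$ holds with
\begin{equation}
\beta=\min\left\{v,\frac{v-\bar v}{1-v\bar v}\right\}>0 .
\end{equation}
The claim for $R_A$ follows by symmetry. Note also that $u_A\in V_A$ and $u_B\in V_B$.

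Every element of $\Gamma$ other than the identity is a product $g=\rho_1\cdots\rho_n$ of nontrivial powers of $R_A$ and $R_B$ taken alternately. Let $c_k,u_k,V_k$ stand for $c_A,u_A,V_A$ or $c_B,u_B,V_B$ according to the type of $\rho_k$. Let $L_k$ be the linear part of $\rho_1\cdots\rho_k$, and put
\[
C_k=\rho_1\cdots\rho_k\,c_k,\qquad U_k=L_ku_k .
\]
Each rotation fixes its own central worldline, so $C_1=c_1$, $U_1=u_1$ and
\begin{equation}\label{eq:step}
C_{k+1}-C_k=L_k(c_{k+1}-c_k).
\end{equation}
Suppose that $n\ge2$ and $1\le k<n$. Repeated use of the first step gives
\begin{align*}
p&\equiv L_k^{-1}U_1=\rho_k^{-1}\cdots\rho_2^{-1}u_1\in V_k,\\
p'&\equiv L_k^{-1}U_n=\rho_{k+1}\cdots\rho_{n-1}u_n\in V_{k+1},
\end{align*}
where the rotations act through their linear parts and an empty product is the identity. In particular $U_1\ne U_n$. Define the linear function
\begin{equation}
w(X)=\frac{\det(U_1,U_n,X)}{\sqrt{(U_1\cdot U_n)^2-1}} .
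\end{equation}
In the rest frame of $U_1$, and also in that of $U_n$, this is the component of $X$ along a spatial unit vector.

The determinant is Lorentz invariant, $c_{k+1}-c_k=\pm2\epsilon e_2$, and
\[
\det(p,p',e_2)=p^0p'^0\,[\nu(p')-\nu(p)] .
\]
The bracket has magnitude at least $2\beta$. Its sign is positive when $\rho_k$ is of type $A$ and negative otherwise, which is also the sign in $c_{k+1}-c_k$. The denominator of $w$ is at most $p\cdot p'\le2p^0p'^0$. Therefore, Eq.~\eqref{eq:step} gives $w(C_{k+1}-C_k)\ge2\epsilon\beta$, and
\begin{equation}\label{eq:growth}
w(C_n-C_1)\ge2\epsilon\beta(n-1).
\end{equation}

Now let $K$ be a bounded region. Let $M$ bound the spatial length of $X-c_A$ in $S_A$ and of $X-c_B$ in $S_B$ for $X\in K$. If $gX=Y$ with $X,Y\in K$, then
\[
C_n-C_1=(Y-c_1)-L_n(X-c_n).
\]
Evaluate $w$ on the first term in the rest frame of $U_1$ and on the second in the rest frame of $U_n$. This gives $w(C_n-C_1)\le2M$, so $n\le1+M/\epsilon\beta$ by Eq.~\eqref{eq:growth}. Only finitely many products are that short. Enlarging $K$ to contain $E$ shows that only finitely many copies meet any bounded region, which means that $\Gamma E$ is \emph{locally finite}.

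The measurement events can also be kept distinct. For every $n\ge1$, $L_n$ maps $\{\nu=0\}$ into $V_1$, so $L_ne_1\ne\pm e_1$. The linear part of $g$ is independent of $\epsilon$, and its translation part is proportional to $\epsilon$. Each equation $gX=Y$ with $X,Y\in\{A,B\}$ therefore holds for at most one $\epsilon$. It suffices to avoid these countably many values.

The rotations $R_A$ and $R_B$ are symmetries of the whole array $\Gamma E$, so Eq.~\eqref{eq:each} follows there from (C) alone.

A version for finite arrays follows too. Let $W$ consist of $J_A\cup J_B$ and the finitely many copies in $\Gamma E$ that meet $K$. Form the finite arrays
\[
\mathcal A_A=\bigcup_iR_A^iW,\qquad\mathcal A_B=\bigcup_iR_B^iW .
\]
They contain exactly the same copies meeting $K$. The first is invariant under $R_A$ and the second under $R_B$. Hence (C) gives the first inequality of Eq.~\eqref{eq:each} in $\mathcal A_A$ and the second in $\mathcal A_B$. Together with Eq.~\eqref{eq:D}, this proves the following.

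\begin{result}\label{r2}
Let $N\ge3$, and assume only {\rm(C)}.

{\rm(i)} For every $\tau>0$ there is a locally finite array in which Eq.~\eqref{eq:main} holds for every theory defined on that array.

{\rm(ii)} For every bounded region $K$ there are two finite arrays, both containing $E$ and identical within $K$, such that every theory free of action in the past has
\[
\Pr(D^A)\le\kappa/N,\qquad\Pr(D^B)\ge q-\kappa/N
\]
in the first, and the same inequalities with $A$ and $B$ exchanged in the second.
\end{result}

The infinite array contains arbitrarily large boosts and is an idealization. On it, for $N>2m/q$, no covariant rule can supply a foliation whose time order the action respects, even if the rule is random. Part (ii) gives the corresponding restriction without that idealization. For the singlet, the direction of the action between $A$ and $B$ must be reversed, with probability as close to one as desired, by a change made outside an arbitrarily large region. Isolation thus fails almost completely, and the failure does not decay as the region grows.

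\section{Lorentz symmetry compatible with no action in the past}\label{sec:sym}
Suppose now that $q>0$, and consider theories on finite arrays that satisfy (I) and are free of action in the past. By Result~\ref{r1}, some Lorentz symmetry must be given up. Let (C) be required only for translations and for a subgroup $H$ of the Lorentz group.

First assume that $H$ permutes a finite nonempty set $Z$ of future timelike or null directions. Choose a direction $k$ uniformly from $Z$, and let $X$ precede $Y$ if $k\cdot(Y-X)>0$. A tie means that $Y-X\in k^\perp$. For timelike $k$ this is a Euclidean space, and for null $k$ its quotient by $k$ is a Euclidean plane. Break ties by the sign of the component along one uniformly random direction of that space or plane. If $Y-X$ is parallel to $k$, use the time order.

On every finite array this lexicographic rule almost surely gives a total order. The order extends the causal order, and its distribution is invariant under translations and $H$. In each copy, draw the outcome at the first event from its marginal, and draw the other outcome from $P$ conditionally, using independent random numbers. This standard sequential sampling \cite{gisin,ss} reproduces the quantum predictions, including the independence of different copies. It satisfies (I) and has no cross-talk. Every dependence and every relay runs forward in the same order, so no chain of any length returns to the past light cone of its starting point.

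The choice $Z=\{e_0+e_1,e_0-e_1\}$ gives the counterexample announced in the Introduction. It is covariant under all boosts along $e_1$ and under the half-turn that exchanges the two ends of this axis. For experiments on the axis, all actions run to the left or all run to the right, each with probability one half. Each direction of action occurs in every copy with probability at least $q/2$, however many copies there are, and nothing acts in the past. Hence the symmetries of a single line, used in Refs.~\cite{singh,percival1}, cannot force an action in the absolute past.

Conversely, assume that $H$ permutes no such finite set. The Lorentz group is the M\"obius group, with timelike directions as the points of hyperbolic space and null directions as its boundary points. A subgroup with no finite orbit in this space or on its boundary contains a loxodromic element (Theorem~5.1.3 of Ref.~\cite{beardon}). Thus there are $\Lambda\in H$, $\zeta>0$ and future null vectors $k_\pm$ with $\Lambda k_\pm=e^{\pm\zeta}k_\pm$.

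Rescale $k_\pm$ and place $E$ so that $A-B=k_+-k_-$. The direction of $k_+$ has an infinite orbit, so for any $N$ there are $g_1,\dots,g_N\in H$ with the vectors $g_ik_+$ pairwise nonparallel. Take the copies $g_i\Lambda^nE$, translated so that their midpoints lie at the origin. As $n\to\infty$,
\begin{equation}
2e^{-n\zeta}(A_j-B_i)\longrightarrow g_ik_++g_jk_+ ,
\end{equation}
which is future timelike for $i\ne j$. For large $n$ the copies form a crown. By (I) and covariance they all have the same $\Pr(D^A)$ as $E$. Equation~\eqref{eq:crown} then gives $N\Pr(D^A)\le\kappa$ for every $N$, so $\Pr(D^A)=0$. The same argument with $\Lambda^{-n}$ and $k_-$ gives $\Pr(D^B)=0$, contradicting Eq.~\eqref{eq:D}.

It remains to list the groups that permute a finite set of directions. A finite invariant set of four-velocities has an invariant sum. Three distinct null directions determine a timelike one, by scaling the three vectors to have mutual products equal to one and adding them. A group that permutes three or more null directions therefore also fixes a timelike direction. This completes the classification.

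\begin{result}\label{r3}
Let $q>0$. A theory on finite arrays that satisfies {\rm(I)}, is covariant under translations and $H$, and is free of action in the past exists if and only if $H$ preserves a timelike direction, a null direction, or an unordered pair of null directions.
\end{result}

The stabilizer of a timelike direction is the rotation group of a preferred frame. The stabilizer of a null direction is the group $\mathrm{SIM}(2)$ of very special relativity \cite{cg}.

The size of the symmetry breaking can also be found. Let the theory be covariant under the translations and rotations of one frame. Consider a copy in which $A$ is later than $B$ in that frame by $v$ times their spatial distance, with $0<v<1$. An experiment whose measurements are simultaneous in its own frame has this geometry when it moves at speed $v$ in the direction from $B$ to $A$. Its rotated copies are given by Eq.~\eqref{eq:events}, with $\bm n_i$ now anywhere on the unit sphere. By Eq.~\eqref{eq:interval}, two of them are crossed whenever their angle exceeds $2\alpha$, where $\alpha=\arccos v$.

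Divide the sphere into finitely many cells of angular diameter at most $\delta<\pi/2-\alpha$, with area fractions $\mu_i$, and take one copy with $\bm n_i$ in each cell. The events $d_i$ and $d_j$ of crossed copies almost surely do not occur together. The union of the cells for which $d_i$ occurs therefore has diameter at most $2\alpha+2\delta$. By the spherical isodiametric inequality \cite{schmidt,bs}, a measurable set of diameter at most $2r<\pi$ has no more area than a cap of angular radius $r$. Taking expectations,
\begin{equation}
\frac{\Pr(D^A)}{\kappa}\le\sum_i\mu_i\Pr(d_i)\le\frac{1-\cos(\alpha+\delta)}{2},
\end{equation}
and $\delta$ can be sent to zero.

For the opposite estimate, use the sequential theory above with $k=(1,\bm k)$, where $\bm k$ is uniform on the unit sphere. The event $A$ comes first when $\bm k\cdot\bm n>v$, which has probability $(1-v)/2$. Conditionally on this order the tables reproduce $P$ and $D^B$ is impossible, so $D^A$ has conditional probability at least $q$. Both estimates are collected below.

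\begin{result}\label{r4}
Let a theory satisfy {\rm(I)}, be homogeneous and isotropic in one frame, and be free of action in the past. If $A$ is later than $B$ in that frame by $v$ times their distance, then
\begin{equation}\label{eq:speed}
\Pr(D^A)\le\kappa\,\frac{1-v}{2}.
\end{equation}
There is such a theory without cross-talk in which $\Pr(D^A)\ge q(1-v)/2$. For $\kappa=1$ the bound is therefore sharp at every $v$ as $q\to1$.
\end{result}

Without cross-talk, Eqs.~\eqref{eq:chain}, \eqref{eq:D} and \eqref{eq:speed} give, for the photon singlet,
\begin{equation}
\Pr(D^B)-\Pr(D^A)\ge v-\frac{\pi^2}{8m}.
\end{equation}
Reversing the motion exchanges $A$ and $B$ in this inequality. As $m\to\infty$, the hidden statistics must therefore change at first order in the velocity of the apparatus, at every speed.

\section{Conclusion}
In a hidden-variable theory with covariant and isolated statistics, an action at a distance is almost always accompanied by an action in the absolute past, provided enough copies of the experiment are present. The probability of the latter can be brought arbitrarily close to the nonlocal content, which is the best possible value and approaches one for maximally entangled photons. The affected event can be arbitrarily early in every inertial frame. Giving up isolation does not help on a locally finite array. On finite arrays it makes the direction of the action depend on arbitrarily remote experiments. Giving up covariance leaves only the symmetries that preserve a rest frame, a null direction or a pair of null directions.

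These conclusions concern theories in which each run has a definite dependence of the outcomes on freely chosen settings. They do not apply to theories that give only joint probabilities and assign no frame-independent direction to the action, such as the relativistic flash model \cite{tumulka}, or to theories whose hidden variables are correlated with the settings. They also leave the no-signalling predictions of quantum mechanics unchanged.

\end{document}
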